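\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Mean field games without monotonicity]
{Existence theory for local mean field games without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lf}{\underline{f}}
\newcommand{\uf}{\overline{f}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
Existence theorems for mean field games with local interactions rely on the smoothing effect of the noise or on the monotonicity condition of Lasry and Lions. We prove existence, for large data and every time horizon, when neither is available. For first-order and degenerate second-order games, the running and terminal costs may be arbitrary continuous functions of the density with power growth. With nondegenerate noise and a superquadratic Hamiltonian, the same is true of the terminal cost. A single monotone problem gives a criterion for uniqueness of the equilibrium cost and for the presence of uncountably many solutions. We also construct Lipschitz solutions for two classes of non-separable first-order games. Under aggregation, every smooth positive evolution of the density is a weak limit of equilibria. For the congestion Hamiltonian $|p|^{2}/(2m^{\gamma}),$ the uniqueness threshold $\gamma\leq2$ of Lions is sharp: when $\gamma>2,$ all nontrivial smooth data have uncountably many solutions.
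\end{abstract}

\maketitle

\section{Introduction}

Mean field games model equilibria among a continuum of agents; the theory is due to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines \cite{HMC}. The value function $u$ and the density of agents $m$ satisfy
\begin{equation}\label{uEq}
-u_{t}-A:D^{2}u+H(t,x,Du,m)=0,
\end{equation}
\begin{equation}\label{mEq}
m_{t}-A:D^{2}m-\dv\left(mH_{p}(t,x,Du,m)\right)=0
\end{equation}
in $Q=(0,T)\times\T,$ together with
\begin{equation}\label{BC}
m(0,x)=m_{0}(x),\qquad u(T,x)=G(x,m(T,x)).
\end{equation}
Here $A$ is a constant, symmetric, nonnegative matrix, and the Hamiltonian $H$ is convex in $p.$ We consider local games, in which $H$ and the payoff $G$ depend on the pointwise value of $m.$ The game is called separable if $H=h(t,x,p)-f(t,x,m).$

Ambrose \cite{ambrose} argued for an existence theory free of structural hypotheses such as separability and monotonicity. He provided one for $A=I,$ under a smallness condition involving the horizon, the data, and the strength of the coupling. A local payoff requires a second smallness condition there, while the related theorem of Cirant, Gianni, and Mannucci \cite{CGM} assumes that the payoff is smoothing. These results depend on parabolic regularization. So do the large data results of Porretta \cite{porretta} and of Cirant and Tonon \cite{CT}, and a hypoelliptic version of it is used in \cite{AGM}.

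When the noise does not regularize, the known theory is based on monotonicity. This means that $G$ is nondecreasing in $m$ and that $H$ satisfies the condition of Lions \cite{lions},
\begin{equation}\label{lionsCondition}
-4H_{m}H_{pp}\geq m\,H_{pm}\otimes H_{pm},
\end{equation}
which in the separable case says that $f$ is nondecreasing. For separable monotone games, weak solutions were constructed by convex duality in the works of Cardaliaguet and Graber \cite{CG} and of Cardaliaguet, Graber, Porretta, and Tonon \cite{CGPT}. For $A=0,$ condition \eqref{lionsCondition} makes the system degenerate elliptic in space-time, and Mu\~noz \cite{munoz} obtained classical solutions in this way, following Lions. Gomes and Ucer \cite{GU} have recently treated non-separable first-order games with monotone operator methods.

If \eqref{lionsCondition} fails and $A=0,$ the system is hyperbolic or of mixed type, with data at both ends of the time interval. Fixed point arguments then have no compactness, and the action functional of a separable game is not lower semicontinuous. Gomes, Nurbekyan, and Prazeres \cite{GNP} found explicit, possibly discontinuous, solutions of such games in the stationary one-dimensional case. We know of no general existence theorem for the time-dependent problem.

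In the present work we show that monotonicity is not needed for existence. None of the following results restricts the dimension, the horizon, or the size of the data.

First, let the game be separable and let $A$ be singular; the case $A=0$ is included. Theorem \ref{existenceTheorem} gives a weak solution, in the sense of \cite{CG}, \cite{CGPT}, for \emph{arbitrary} costs $f$ and $G$ which are continuous in $m$ and grow like a power. It also covers $A=I$ with an arbitrary non-smoothing payoff, if $h$ is superquadratic and $f$ is nondecreasing.

Second, the paper \cite{ambrose} ends by asking when solutions are unique and what the set of solutions looks like otherwise; examples of multiple solutions appear in \cite{BF}, \cite{CT}. For the games just described, Theorem \ref{uniquenessTheorem} reduces this question to one monotone problem. If its solution stays among the densities at which the costs are monotone, then all equilibria produce the same costs. If it takes any other positive values, on a set of positive measure, then there are uncountably many solutions.

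Third, we treat two classes of non-separable games with $A=0.$ If the agents are attracted by high densities, then every smooth positive path of densities is a weak limit of equilibria (Theorem \ref{aggregationTheorem}). For the congestion Hamiltonian $|p|^{2}/(2m^{\gamma})-V(t,x),$ condition \eqref{lionsCondition} is the restriction $\gamma\leq2$ familiar from \cite{lions} and from the work of Achdou and Porretta \cite{AP}. For every $\gamma>2$ we prove that Lipschitz solutions exist, with density bounded above and away from zero. There are uncountably many of them unless $V$ and the payoff are independent of $x$ (Theorem \ref{congestionTheorem}).

The proofs use convex integration. The idea of replacing a non-monotone law by a monotone one and then inserting oscillations comes from forward-backward diffusion equations; see H\"ollig \cite{hollig}, Zhang \cite{zhang}, and Kim and Yan \cite{KY}. We obtain strong convergence by the device of M\"uller and \v{S}ver\'ak \cite{MS}, and in Section \ref{extensionSection} by the Baire category argument of Kirchheim \cite{kirchheim} and De Lellis and Sz\'ekelyhidi \cite{DS}. These methods start from a subsolution which is continuous on an open set. In the setting of Theorem \ref{existenceTheorem}, the monotone problem only supplies a density in $L^{q}.$ Our main new step deals with this. We insert the oscillations only approximately, and then restore exact optimality by solving another monotone game, whose coupling is selected point by point.

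The paper is organized as follows. Section \ref{preliminaries} defines the notions of solution. Section \ref{formulation} reformulates the separable problem and constructs the oscillations. Existence is proved in Section \ref{existenceSection}, and uniqueness is studied in Section \ref{uniquenessSection}. Section \ref{extensionSection} contains the non-separable theorems and some closing comments.

\subsection{Notions of solution and preliminaries}\label{preliminaries}

The torus has unit volume, $m_{0}$ is a continuous probability density, and $q'$ is the exponent conjugate to $q.$ We write $y=(t,x),$ and we often omit this argument. The Lagrangian is
\[
L(y,v,m)=\sup_{p}\{-v\cdot p-H(y,p,m)\}.
\]

Following \cite{CG}, \cite{CGPT}, we call $(u,m)$ a \emph{weak solution} of \eqref{uEq}--\eqref{BC} if $u\in L^{\infty}(0,T;L^{1}),$ if $Du$ and $m$ are in $L^{1}(Q),$ and if the following three conditions hold with $v=-H_{p}(y,Du,m),$ all integrals being finite.

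(i) The map $t\mapsto m(t)$ is a weakly continuous curve of probability measures, and for all $\phi\in C^{2}(\bar{Q}),$
\begin{equation}\label{FP}
\int_{\T}\phi(T)\,dm(T)-\int_{\T}\phi(0)m_{0}
=\int_{Q}m\left(\phi_{t}+A:D^{2}\phi+v\cdot D\phi\right).
\end{equation}

(ii) For all smooth $\varphi\geq0$ on $\bar{Q},$
\begin{equation}\label{HJ}
\int_{\T}\varphi(0)\,du(0^{+})+\int_{Q}\left[u(\varphi_{t}-A:D^{2}\varphi)+\varphi H(y,Du,m)\right]
\leq\int_{\T}\varphi(T)G(x,m(T)).
\end{equation}

(iii) The average cost equals the average value:
\begin{equation}\label{energy}
\int_{\T}m_{0}\,du(0^{+})=\int_{Q}mL(y,v,m)+\int_{\T}G(x,m(T))\,dm(T).
\end{equation}

The trace $u(0^{+})$ is a finite measure. Indeed, \eqref{HJ} for test functions vanishing at $t=0$ shows that, for smooth $\chi\geq0,$ the bounded function $t\mapsto\int u\chi\,dx$ is the sum of a nondecreasing function and an absolutely continuous one. The trace therefore exists, and \eqref{HJ} then follows for all $\varphi.$

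When $A=0,$ we call $(u,m)$ a \emph{Lipschitz solution} if $u$ is Lipschitz on $\bar{Q},$ $m$ and $mv$ are bounded, (i) and \eqref{BC} hold, and \eqref{uEq} holds almost everywhere. Such a pair is a weak solution, since we may take $\phi=u$ in \eqref{FP} by mollification.

We will use the lopsided minimax theorem \cite[Section 6.2]{AE}. Let $\Lambda(\phi,w)$ be defined on a product of convex sets, concave in $\phi,$ and convex and lower semicontinuous in $w.$ If $\Lambda(\phi,\cdot)$ has compact sublevel sets for some $\phi,$ then $\inf_{w}\sup_{\phi}\Lambda=\sup_{\phi}\inf_{w}\Lambda.$

\section{Formulation and the Oscillating Sequence}\label{formulation}

Until Section \ref{extensionSection} we take $H=h(y,p)-f(y,m),$ and we make three assumptions, with constants $r>1,$ $q>1,$ and $C_{0}>0.$

\medskip
\noindent{\bf(H1)} The function $h$ is continuous on $\bar{Q}\times\R^{d},$ convex and differentiable in $p,$ and
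\[
C_{0}^{-1}|p|^{r}-C_{0}\leq h(y,p)\leq C_{0}(|p|^{r}+1).
\]

\noindent{\bf(H2)} The function $f$ is measurable in $y,$ continuous in $m\geq0,$ and
\begin{equation}\label{growth}
C_{0}^{-1}m^{q-1}-C_{0}\leq f(y,m)\leq C_{0}(m^{q-1}+1).
\end{equation}
Either $G$ has these same properties (a local payoff), or $G=u_{T}(x)$ with $u_{T}\in C^{2}(\T)$ (a prescribed payoff).

\medskip
\noindent{\bf(H3)} Either $A$ is singular, or else $r>2$ and the running cost $f$ is nondecreasing in $m.$
\medskip

We treat the two kinds of payoff together. For a prescribed payoff, let $Y=Q$ and $\Gamma=\emptyset.$ For a local payoff, let $\Gamma=\{T\}\times\T$ and $Y=Q\cup\Gamma,$ with the measure $dx$ on $\Gamma;$ we then put $f=G$ on $\Gamma$ and $u_{T}=0.$ Norms $\|\cdot\|_{q}$ are taken over $Y.$ In this setting weak solutions are understood to satisfy $m\in L^{q}(Y)$ and $u\in L^{r}(0,T;W^{1,r}).$

Let $\ell(y,v)=\sup_{p}\{-v\cdot p-h(y,p)\}.$ This function is continuous and satisfies the bounds of {\bf(H1)} with exponent $r'$ and another constant. A \emph{flow} is a pair $(m,v)$ satisfying (i), with $m\in L^{q}(Y)$ and $m|v|^{r'}\in L^{1}(Q).$ For $m\in L^{q}(Y)$ we define the action
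\[
\A(m)=\inf\left\{\int_{Q}m\,\ell(y,v)+\int_{\T}u_{T}\,dm(T):(m,v)\text{ is a flow}\right\},
\]
with $\inf\emptyset=+\infty.$ In the variables $(m,w)=(m,mv),$ the constraint is affine and the integrand is convex and lower semicontinuous. H\"older's inequality gives
\begin{equation}\label{fluxBound}
\|w\|_{L^{q_{1}}(Q)}\leq\|m\|_{q}^{1/r}\left(\int_{Q}m|v|^{r'}\right)^{1/r'},
\qquad\frac{1}{q_{1}}=\frac{1}{r'}+\frac{1}{qr}<1.
\end{equation}
Hence $\A$ is convex, weakly lower semicontinuous, and bounded below, and the infimum is attained when finite. The flow with $v=0$ shows that $\A\not\equiv+\infty.$

We say that $m$ is a \emph{best response} to $\alpha\in L^{q'}(Y)$ if it minimizes $\A(m)+\int_{Y}\alpha m,$ and we denote the minimum by $c_{\alpha}.$ The next lemma removes $u$ from the problem. It is the duality argument of \cite{CG}, \cite{CGPT}; we give a proof since our hypotheses are different.

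\begin{lemma}\label{dualityLemma}
A nonnegative $m\in L^{q}(Y)$ is the density of a weak solution if and only if it is a best response to $\alpha=f(\cdot,m).$
\end{lemma}

\begin{proof}
Suppose that $u\in L^{\infty}(0,T;L^{1})\cap L^{r}(0,T;W^{1,r})$ satisfies \eqref{HJ}, and let $(\rho,v)$ be any flow. Put $\mathcal{E}(y,p,v)=h(y,p)+\ell(y,v)+p\cdot v\geq0.$ We claim that
\begin{equation}\label{verification}
\int_{\T}m_{0}\,du(0^{+})+\int_{Q}\rho\,\mathcal{E}(y,Du,v)
\leq\int_{Q}\rho\,\ell(y,v)+\int_{\T}u_{T}\,d\rho(T)+\int_{Y}\alpha\rho.
\end{equation}
Let $\eta_{\delta}$ be a mollifier in $x,$ supported in the ball of radius $\delta.$ The function $\varphi=\rho*\eta_{\delta}$ belongs to $W^{1,r'}(0,T;C^{2}),$ so it may be used in \eqref{HJ}. It satisfies $\varphi_{t}-A:D^{2}\varphi=-\dv((\rho v)*\eta_{\delta}).$ Therefore $\int_{Q}[u(\varphi_{t}-A:D^{2}\varphi)+\varphi h(y,Du)]$ equals
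\[
\int\eta_{\delta}(z)\int_{Q}\rho(y)\left[\mathcal{E}(t,x+z,Du(t,x+z),v(y))-\ell(t,x+z,v(y))\right]dy\,dz.
\]
We let $\delta\to0,$ using Fatou's lemma for $\mathcal{E}$ and dominated convergence for $\ell.$ This proves \eqref{verification}. Together with \eqref{energy}, it shows that the density of a weak solution is a best response to $\alpha.$

Conversely, let $m$ be a best response to $\alpha.$ Let $\phi$ range over $C^{2}(\bar{Q}),$ with $\phi(T)=u_{T}$ if the payoff is prescribed. For $\rho\geq0$ with $\|\rho\|_{q}\leq n,$ and for $w\in L^{q_{1}}(Q),$ let
\begin{multline*}
\Lambda=\int_{\T}\phi(0)m_{0}-\int_{\Gamma}\phi\rho+\int_{Y}\alpha\rho\\
+\int_{Q}\left[\rho(\phi_{t}+A:D^{2}\phi)+w\cdot D\phi+\rho\,\ell(y,w/\rho)\right].
\end{multline*}
The supremum in $\phi$ is infinite unless $(\rho,w/\rho)$ is a flow, so $\inf\sup\Lambda=c_{\alpha}$ for $n\geq\|m\|_{q}.$ Define $\mathcal{N}\phi=-\phi_{t}-A:D^{2}\phi+h(y,D\phi)$ on $Q,$ and $\mathcal{N}\phi=\phi$ on $\Gamma.$ The infimum of $\Lambda$ in $(\rho,w)$ is $\int\phi(0)m_{0}-n\|(\mathcal{N}\phi-\alpha)_{+}\|_{q'}.$ Sublevel sets are weakly compact by \eqref{fluxBound}. The minimax theorem thus gives $\phi_{n}$ such that, with $e_{n}=(\mathcal{N}\phi_{n}-\alpha)_{+},$
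\[
c_{\alpha}-\frac{1}{n}+n\|e_{n}\|_{q'}\leq\int_{\T}\phi_{n}(0)m_{0}\leq c_{\alpha}+\|m\|_{q}\|e_{n}\|_{q'}.
\]
The second inequality comes from \eqref{FP} for an optimal flow $(m,v).$ Hence $\|e_{n}\|_{q'}\to0.$

Since $\alpha$ is bounded below, the function $\psi=-C(1+T-t)$ satisfies $\mathcal{N}\psi\leq\alpha$ and $\psi(T)\leq u_{T}$ for large $C.$ Let $u_{n}=\psi+\beta_{n}(\phi_{n}-\psi),$ where $\beta_{n}$ is smooth and convex and $s_{+}\leq\beta_{n}(s)\leq s_{+}+1/n.$ As $h$ is convex and $A\geq0,$
\[
\mathcal{N}u_{n}\leq\beta_{n}'\mathcal{N}\phi_{n}+(1-\beta_{n}')\mathcal{N}\psi\leq\alpha+e_{n}\quad\text{in }Q.
\]
Also $u_{n}\geq\max\{\phi_{n},\psi\},$ and $(u_{n}(T)-G(\cdot,m(T)))_{+}\to0$ in $L^{1}.$ Integration over $(t,T)\times\T$ bounds $u_{n}$ in $L^{\infty}(0,T;L^{1})\cap L^{r}(0,T;W^{1,r}).$ Along a subsequence, $u_{n}\rightharpoonup u,$ and $u_{n}(0)$ converges weakly to a measure $u_{0}$ with $\int m_{0}\,du_{0}\geq c_{\alpha}.$ By convexity of $h,$ inequality \eqref{HJ} holds with $u_{0}$ in place of $u(0^{+}).$ It follows that \eqref{HJ} itself holds, and test functions concentrating at $t=0$ give $u_{0}\leq u(0^{+}).$

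Finally we apply \eqref{verification} to the optimal flow $(m,v).$ The right-hand side is $c_{\alpha},$ so \eqref{energy} holds and $m\mathcal{E}(y,Du,v)=0.$ The latter means that $v=-h_{p}(y,Du)$ where $m>0.$
\end{proof}

Monotone games are now easy to solve, even when the coupling is only measurable in $y.$

\begin{lemma}\label{monotoneLemma}
Let $g:Y\times[0,\infty)\to\R$ be measurable in $y,$ continuous and nondecreasing in $m,$ and satisfy \eqref{growth}. Then $\A(m)+\int_{Y}\int_{0}^{m}g(y,s)\,ds$ has a minimizer $m,$ and $m$ is a best response to $g(\cdot,m).$
\end{lemma}

\begin{proof}
The functional is convex, lower semicontinuous, and coercive on $L^{q}(Y).$ Compare a minimizer $m$ with $m+\delta(\rho-m),$ use the convexity of $\A,$ divide by $\delta,$ and let $\delta\to0.$
\end{proof}

The following lemma says that the density can be made to oscillate at no cost in action. This is the reason that compactness fails, and it is also the source of our solutions.

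\begin{lemma}\label{oscillationLemma}
Let $\A(m)<\infty,$ and let $a,b\in L^{q}(Y)$ satisfy $0\leq a\leq m\leq b.$ If $A$ is invertible, assume that $r>2$ and that $a=b=m$ on $Q.$ Then there is a sequence $\tilde{m}_{k}\rightharpoonup m$ in $L^{q}(Y)$ such that
\[
\limsup_{k\to\infty}\A(\tilde{m}_{k})\leq\A(m),\qquad
\|\operatorname{dist}(\tilde{m}_{k},\{a,b\})\|_{q}\to0.
\]
\end{lemma}

\begin{proof}
By a diagonal argument we may replace $(m,a,b)$ by strong approximations in $L^{q}(Y),$ provided that the action increases arbitrarily little. Let $(m,v)$ be an optimal flow. For $z\in\R^{d},$ the density $m(t,x-tz)$ with velocity $v(t,x-tz)+z$ is a flow. Its action tends to $\A(m)$ as $z\to0,$ by dominated convergence. The average of these densities against $\eta_{\delta}(z)$ is $m(t)*\eta_{\delta t}.$ Since $\A$ is convex, we may therefore assume that $m$ is continuous on $(0,T]\times\T.$

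Where $m=0$ we have $a=m,$ and we may replace $b$ by $m.$ After a further approximation, $a=b=m$ outside finitely many disjoint closed cubes of $Q$ and of $\Gamma,$ and on each cube
\[
a=m-d_{-},\qquad b=m+d_{+},
\]
with constants $d_{+}>0$ and $0<d_{-}<\min m,$ the minimum being over the cube. There are no cubes in $Q$ if $A$ is invertible. We again let $v$ be an optimal velocity for $m.$

Fix $\delta>0$ and a unit vector $e,$ with $Ae=0$ if $A$ is singular. For each cube, choose a smooth periodic $S$ such that $-d_{-}\leq S'\leq d_{+},$ with $S'\in\{-d_{-},d_{+}\}$ outside a fraction $\delta$ of the period. Given a constant vector $\bar{v}$ and a cutoff $0\leq\chi\leq1,$ let $\mathcal{L}=\partial_{t}+\bar{v}\cdot D-A:D^{2}$ and
\[
\psi_{k}=\frac{\chi}{k}S\left(ke\cdot(x-t\bar{v})\right),\qquad
\rho_{k}=e\cdot D\psi_{k},\qquad J_{k}=\bar{v}\rho_{k}-e\,\mathcal{L}\psi_{k}.
\]
Then $\partial_{t}\rho_{k}-A:D^{2}\rho_{k}+\dv J_{k}=0.$ Moreover $\rho_{k}=\chi S'+O(1/k),$ and $\rho_{k}$ tends to zero weakly-$*$ in $L^{\infty}.$ We add $(\rho_{k},J_{k})$ to $(m,mv),$ and call the new velocity $v_{k}.$ If $Ae=0,$ then $\mathcal{L}\psi_{k}=k^{-1}(\mathcal{L}\chi)S=O(1/k).$

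On a cube of $Q$ we have $v\in L^{r'}.$ Subdivide the cube so that $v$ is within $\delta$ in $L^{r'}$ of a field $\bar{v}$ which is constant on each subcube. On each subcube, take $\chi$ compactly supported and equal to one outside a fraction $\delta$ of the volume. For large $k,$ the density $m+\rho_{k}$ is bounded away from zero on the cube, uniformly in $\delta,$ and
\[
v_{k}-v=\frac{(\bar{v}-v)\rho_{k}+O(1/k)}{m+\rho_{k}}=O(\delta)\quad\text{in }L^{r'}.
\]
The map $v\mapsto\ell(\cdot,v)$ is continuous from $L^{r'}$ to $L^{1},$ and $\int\rho_{k}\ell(y,v)\to0.$ So the change in action and the distance of $m+\rho_{k}$ to $\{a,b\}$ both vanish as $k\to\infty$ and then $\delta\to0.$

For a cube $\{T\}\times R$ of $\Gamma,$ we work in the box $(T-\tau,T]\times R.$ For small $\tau$ it misses the other cubes, and $m-d_{-}$ is bounded away from zero on it. Take $\bar{v}=0$ and $\chi=\chi_{1}(x)\chi_{2}((T-t)/\tau).$ Here $\chi_{1}$ is a cutoff for $R$ as above, $\chi_{2}(0)=1,$ and $\chi_{2}$ vanishes near $1.$ This produces the required oscillation on $\Gamma,$ and changes $m$ by $O(\tau^{1/q})$ in $L^{q}(Q).$ The change in action is at most
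\[
C\int_{T-\tau}^{T}\int_{R}\left(1+|v|^{r'}+|J_{k}|^{r'}\right).
\]
If $Ae=0,$ this vanishes as $k\to\infty$ and then $\tau\to0.$ If $A$ is invertible, take $\tau=k^{-2}.$ Then $J_{k}=O(k),$ and its contribution is $O(k^{r'-2}),$ which vanishes because $r>2.$ A last diagonal argument completes the proof.
\end{proof}

We now define the objects on which we will iterate. The monotone envelopes of $f$ are
\[
\lf(y,m)=\min_{s\geq m}f(y,s),\qquad\uf(y,m)=\max_{0\leq s\leq m}f(y,s).
\]
They are continuous and nondecreasing in $m,$ they satisfy \eqref{growth}, and $\lf\leq f\leq\uf.$ We write $f_{\theta}=(1-\theta)\lf+\theta\uf.$

A \emph{subsolution} is a pair $(m,\alpha)\in L^{q}(Y)\times L^{q'}(Y)$ such that $m$ is a best response to $\alpha$ and, almost everywhere,
\begin{equation}\label{subsolution}
\text{either}\quad\lf(m)<\alpha<\uf(m)\qquad\text{or}\quad\lf(m)=\alpha=\uf(m).
\end{equation}
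The set $E\subset Y$ on which the first alternative holds is its \emph{flexible set}. Outside $E$ we have $\alpha=f(m).$

\begin{remark}\label{subsolutionRemark}
Suppose that the coupling in Lemma \ref{monotoneLemma} satisfies $f_{\theta}\leq g\leq f_{1-\theta}$ for some function $\theta:Y\to(0,\frac12].$ Then $(m,g(\cdot,m))$ is a subsolution. The choice $g=f_{1/2}$ shows that subsolutions exist.
\end{remark}

\section{Stability Estimates and Existence of Solutions}\label{existenceSection}

We can now state our main theorem.

\begin{theorem}\label{existenceTheorem}
Assume {\bf(H1)}, {\bf(H2)}, and {\bf(H3)}. For every $T>0$ and every continuous probability density $m_{0},$ the system \eqref{uEq}, \eqref{mEq}, \eqref{BC} has a weak solution, with $m\in L^{q}(Y)$ and $u\in L^{\infty}(0,T;L^{1})\cap L^{r}(0,T;W^{1,r}).$
\end{theorem}

We will drive the defect $\int_{Y}m|f(m)-\alpha|$ to zero within the class of subsolutions. The next lemma is one step of this process.

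\begin{lemma}\label{stepLemma}
Let $(m,\alpha)$ be a subsolution with flexible set $E,$ and let $\varepsilon>0.$ There are subsolutions $(m_{k},\alpha_{k}),$ with flexible sets $E_{k}$ and with $m_{k}$ bounded in $L^{q}(Y),$ such that:
\begin{enumerate}
\item[(a)] $\|\alpha_{k}-\alpha\|_{q'}\to0,$ $|E\setminus E_{k}|\to0,$ and $(m_{k}-m)\one_{E}\rightharpoonup0;$
\item[(b)] $\limsup\int_{Y}m_{k}|f(m_{k})-\alpha_{k}|<\varepsilon;$
\item[(c)] if $\int_{E}m>0,$ then $\liminf\int_{E}|m_{k}-m|>0.$
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the values between which the density will oscillate. On $E^{+}=E\cap\{m>0\}$ define the measurable functions
\[
a_{0}=\inf\{s\geq0:f(s)>\alpha\},\qquad b_{0}=\sup\{s\geq0:f(s)<\alpha\}.
\]
By \eqref{subsolution} and continuity, $a_{0}<m<b_{0},$ and
\begin{equation}\label{inside}
\lf(s)<\alpha<\uf(s)\quad\text{for }a_{0}<s<b_{0}.
\end{equation}
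We have $f(b_{0})=\alpha,$ so $b_{0}\in L^{q}(E^{+})$ by \eqref{growth}. Also either $a_{0}=0$ or $f(a_{0})=\alpha.$ Thus $s|f(s)-\alpha|$ vanishes at $s=a_{0}$ and at $s=b_{0}.$ Outside $E^{+}$ it vanishes at $s=m.$ Put
\[
a=a_{0}+\delta(m-a_{0}),\qquad b=b_{0}-\delta(b_{0}-m)\quad\text{on }E^{+},
\]
and $a=b=m$ elsewhere. By dominated convergence we can fix $\delta\in(0,1)$ so that
\begin{equation}\label{smallDefect}
\int_{Y}\left(a|f(a)-\alpha|+b|f(b)-\alpha|\right)<\varepsilon.
\end{equation}
If $A$ is invertible, then $\lf=\uf$ on $Q$ by {\bf(H3)}, so $E\subset\Gamma.$ Hence Lemma \ref{oscillationLemma} applies in all cases. It gives $\tilde{m}_{k}\rightharpoonup m$ and measurable $\mu_{k},$ with $\mu_{k}(y)\in\{a(y),b(y)\},$ such that $\|\tilde{m}_{k}-\mu_{k}\|_{q}\to0$ and
\begin{equation}\label{almostOptimal}
\A(\tilde{m}_{k})+\int_{Y}\alpha\tilde{m}_{k}\to c_{\alpha}.
\end{equation}

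Next we restore exact optimality. Let $\theta=\frac12$ outside $E.$ On $E,$ use \eqref{subsolution} and \eqref{inside} to choose a measurable $\theta\in(0,\frac12]$ with $f_{\theta}(s)<\alpha<f_{1-\theta}(s)$ for $s=a$ and $s=b.$ Define
\[
g_{k}(s)=\max\left\{f_{\theta}(s),\ \min\{\alpha+s-\mu_{k},\ f_{1-\theta}(s)\}\right\},
\qquad B_{k}(s)=\int_{\mu_{k}}^{s}(g_{k}-\alpha).
\]
The coupling $g_{k}$ is continuous and nondecreasing, and $g_{k}(\mu_{k})=\alpha.$ Therefore $B_{k}\geq0,$ and $g_{k}=\alpha$ on the interval $\{B_{k}=0\}.$ On $E$ this interval is the single point $\mu_{k},$ since $g_{k}$ has slope one near $\mu_{k}.$ Outside $E$ it is the interval $\{f_{1/2}=\alpha\},$ which contains $m.$ On that interval the two envelopes are nondecreasing with constant sum, so $\lf=f=\uf=\alpha$ there.

Let $m_{k}$ be given by Lemma \ref{monotoneLemma} for $g_{k},$ and let $\alpha_{k}=g_{k}(m_{k}).$ This pair is a subsolution by Remark \ref{subsolutionRemark}. Since $m_{k}$ minimizes $\rho\mapsto\A(\rho)+\int_{Y}\alpha\rho+\int_{Y}B_{k}(\rho),$ we have the stability estimate
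\[
\int_{Y}B_{k}(m_{k})\leq\A(\tilde{m}_{k})+\int_{Y}\alpha\tilde{m}_{k}-c_{\alpha}+\int_{Y}B_{k}(\tilde{m}_{k}).
\]
The last integral is $O(\|\tilde{m}_{k}-\mu_{k}\|_{q})$ by \eqref{growth}. With \eqref{almostOptimal}, we conclude that $B_{k}(m_{k})\to0$ in $L^{1}(Y).$ Pass to a subsequence which converges almost everywhere and has an integrable majorant. Since
\[
B_{k}(s)\geq C^{-1}s^{q}-C(1+b^{q}+|\alpha|^{q'}),
\]
the functions $m_{k}$ have a common majorant in $L^{q}(Y).$

At a fixed point $y$ there are at most two possibilities for the function $B_{k},$ and each is continuous and coercive. So the distance from $m_{k}$ to $\{B_{k}=0\}$ tends to zero almost everywhere. It follows that $\alpha_{k}\to\alpha$ almost everywhere, that $m_{k}-\mu_{k}\to0$ on $E,$ and that $f(m_{k})\to\alpha$ outside $E.$ The strict inequalities in \eqref{subsolution} hold at $a$ and $b,$ so almost every point of $E$ lies in $E_{k}$ for large $k.$ Dominated convergence and \eqref{smallDefect} now give (a) and (b). Finally, (c) holds because $|\mu_{k}-m|\geq\min\{m-a,b-m\}>0$ on $E^{+}.$
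\end{proof}

\begin{proof}[Proof of Theorem \ref{existenceTheorem}]
Starting from any subsolution $(m^{0},\alpha^{0}),$ we construct subsolutions $(m^{n},\alpha^{n})$ with flexible sets $E^{n}.$ For $j\leq n$ write
\[
F^{j}_{n}=E^{j}\cap\dots\cap E^{n},\qquad\nu^{j}_{n}=m^{n}\one_{F^{j}_{n}},\qquad F^{j}=\bigcap_{n\geq j}E^{n}.
\]
Given the $n$th subsolution, we make three choices. First we pick $\varepsilon_{n}>0,$ with $\varepsilon_{0}\leq1$ and $\varepsilon_{n}\leq\varepsilon_{n-1}/2.$ Second, we pick a dyadic partition of $Y$ of a later generation than the previous one, whose averaging operator $\Pi_{n}$ satisfies
\begin{equation}\label{fine}
\|\Pi_{n}\nu^{j}_{n}-\nu^{j}_{n}\|_{1}\leq\varepsilon_{n}\quad\text{for }j\leq n.
\end{equation}
Third, we apply Lemma \ref{stepLemma} with $\varepsilon=\varepsilon_{n}.$ We take $(m^{n+1},\alpha^{n+1})=(m_{k},\alpha_{k})$ with $k$ so large that
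\begin{gather}
\|\alpha^{n+1}-\alpha^{n}\|_{q'}+|E^{n}\setminus E^{n+1}|+\int_{Y}m^{n+1}|f(m^{n+1})-\alpha^{n+1}|\leq\varepsilon_{n},\label{step1}\\
\|\Pi_{n}(\nu^{j}_{n+1}-\nu^{j}_{n})\|_{1}\leq\varepsilon_{n}\quad\text{for }j\leq n.\label{step2}
\end{gather}
The last condition can be met because $\Pi_{n}$ has finite rank and, by part (a),
\[
\nu^{j}_{n+1}-\nu^{j}_{n}=(m_{k}-m^{n})\one_{F^{j}_{n}}-m_{k}\one_{F^{j}_{n}\setminus E_{k}}\rightharpoonup0\quad\text{in }L^{1}.
\]

By \eqref{step1}, $\alpha^{n}$ converges to some $\alpha$ in $L^{q'}$ and almost everywhere, and $\sup_{n}|\alpha^{n}|$ has $L^{q'}$ norm at most $\|\alpha^{0}\|_{q'}+2.$ Since $\lf(m^{n})\leq\alpha^{n},$ we get $\sup_{n}m^{n}\in L^{q}(Y).$ Let $m$ be the weak limit of a subsequence of $m^{n}.$ By lower semicontinuity of $\A,$ it is a best response to $\alpha.$ We claim that, almost everywhere,
\begin{equation}\label{complementarity}
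f(m)\geq\alpha,\qquad m(f(m)-\alpha)=0.
\end{equation}

Consider first the set $F^{j}.$ Along the subsequence, $\nu^{j}_{n}\rightharpoonup m\one_{F^{j}}.$ Since $\Pi_{n}=\Pi_{n}\Pi_{i}$ for $i\geq n,$ we may sum \eqref{step2} to find
\begin{equation}\label{weakClose}
\|\Pi_{n}(m\one_{F^{j}}-\nu^{j}_{n})\|_{1}\leq2\varepsilon_{n}.
\end{equation}
Combining this with \eqref{fine} yields
\[
\|m\one_{F^{j}}-\nu^{j}_{n}\|_{1}\leq3\varepsilon_{n}+\|(I-\Pi_{n})(m\one_{F^{j}})\|_{1}\to0.
\]
So $m^{n}\to m$ strongly in $L^{1}(F^{j}).$ By \eqref{step1} and \eqref{subsolution}, we have $m(f(m)-\alpha)=0$ and $\alpha\leq\uf(m)$ on $F^{j}.$ Since $\uf(0)=f(0),$ this gives \eqref{complementarity} on $F^{j}.$

By the Borel--Cantelli lemma, almost every point belongs to only finitely many of the sets $E^{n}\setminus E^{n+1}.$ If such a point lies in no $F^{j},$ then $\lf(m^{n})=\alpha^{n}=\uf(m^{n})$ there for all large $n.$ Both envelopes then equal $\alpha$ at $\liminf m^{n}$ and at $\limsup m^{n},$ and hence on the interval between them. The weak limit $m$ lies in this interval almost everywhere, so $f(m)=\alpha.$ This proves \eqref{complementarity}.

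For any $\rho$ of finite action, \eqref{complementarity} gives
\[
\A(m)+\int_{Y}f(m)m=c_{\alpha}\leq\A(\rho)+\int_{Y}\alpha\rho\leq\A(\rho)+\int_{Y}f(m)\rho.
\]
Thus $m$ is a best response to $f(m),$ and Lemma \ref{dualityLemma} completes the proof.
\end{proof}

\section{Uniqueness and Non-uniqueness}\label{uniquenessSection}

The densities at which the cost is monotone form the set
\begin{align*}
\Sigma(y)&=\{m\geq0:(f(y,s)-f(y,m))(s-m)\geq0\text{ for all }s\geq0\}\\
&=\{m\geq0:\lf(y,m)=\uf(y,m)\}.
\end{align*}

\begin{theorem}\label{uniquenessTheorem}
Assume {\bf(H1)}, {\bf(H2)}, and {\bf(H3)}. Let $m^{*}$ be the density of a weak solution of the monotone game with cost $f_{1/2}$ on $Y.$
\begin{enumerate}
\item[(a)] If $m^{*}(y)\in\Sigma(y)$ almost everywhere, then $m^{*}$ also solves the game with cost $f.$ Every weak solution of that game satisfies $f(m)=f(m^{*})$ almost everywhere in $Y.$
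\item[(b)] If $m^{*}(y)\notin\Sigma(y)\cup\{0\}$ on a subset of $Y$ of positive measure, then the game with cost $f$ has uncountably many weak solutions with distinct densities.
\end{enumerate}
These cases are exhaustive if $m^{*}>0$ almost everywhere, or if $f(y,\cdot)$ attains its minimum at zero for every $y.$
\end{theorem}

\begin{proof}
In case (a) we have $f_{1/2}(m^{*})=f(m^{*}),$ which gives the first claim. Let $m$ be the density of any weak solution. Adding the two best response inequalities of Lemma \ref{dualityLemma}, we find
\[
\int_{Y}(f(m)-f(m^{*}))(m-m^{*})\leq0.
\]
The integrand is nonnegative, so it vanishes, and $f(m)=f(m^{*}).$ This is the argument of \cite{LL}.

In case (b), let $\hat{m}_{1},\hat{m}_{2},\dots$ be any sequence in $L^{q}(Y).$ We construct a solution which is not in this list. Run the iteration of Section \ref{existenceSection} from $(m^{*},f_{1/2}(m^{*})),$ for which $\int_{E^{0}}m^{0}>0.$ By Lemma \ref{stepLemma}(a), taking $k$ large at each step preserves the property $\int_{E^{n}}m^{n}>0.$ We can also arrange, for every $n\geq1,$ that
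\[
\delta_{n}=\|(m^{n}-\hat{m}_{n})\one_{E^{n}}\|_{1}>0.
\]
Otherwise, infinitely many of the candidates $m_{k}$ for $m^{n}$ would equal $\hat{m}_{n}$ on $E_{k}.$ They would converge strongly in $L^{1}(E^{n-1}),$ contradicting parts (a) and (c) of the lemma.

We have $|E^{n}\setminus F^{n}|\leq2\varepsilon_{n}$ by \eqref{step1}. So \eqref{weakClose} with $j=n$ shows that the limit $m$ satisfies
\[
\|\Pi_{n}((m-m^{n})\one_{E^{n}})\|_{1}\leq2\varepsilon_{n}+\|m\|_{q}(2\varepsilon_{n})^{1/q'}\leq C\varepsilon_{n}^{1/q'},
\]
where $C$ does not depend on the choices made in the iteration. Once $m^{n}$ is fixed, choose $\varepsilon_{n}$ with $C\varepsilon_{n}^{1/q'}<\delta_{n}/2.$ Then choose $\Pi_{n}$ so fine that $\|\Pi_{n}((m^{n}-\hat{m}_{n})\one_{E^{n}})\|_{1}>\delta_{n}/2.$ It follows that $m\neq\hat{m}_{n}$ for every $n.$

The last statement holds because $0\in\Sigma(y)$ when $f(y,\cdot)$ is minimal at zero.
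\end{proof}

\begin{remark}
A short horizon does not restore uniqueness. Let $h=|p|^{r},$ let $m_{0}=1,$ and let the running cost and the payoff be independent of $(t,x).$ Then we may take $m^{*}=1,$ and case (b) applies for every $T$ as soon as $1\notin\Sigma$ for one of the two costs. One example is $A=I,$ $h=|p|^{4},$ running cost $m,$ and a smooth payoff of linear growth with $G'(1)<0.$ Since $h_{pp}(0)=0,$ this example meets the smallness condition for local payoffs in \cite[Section 5.1]{ambrose}. The uniqueness of smooth solutions discussed there thus does not extend to weak solutions.
\end{remark}

\section{Non-separable Extensions and Discussion}\label{extensionSection}

We now take $A=0$ and allow $H$ to be non-separable. There is no longer a convex functional with which to correct errors. Instead we construct continuous subsolutions directly.

\subsection{A criterion for Lipschitz solutions}

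Let $\nabla$ be the space-time gradient. We write $z=(\xi,\sigma)\in\R^{d+1}\times\R^{d+1},$ where $\xi=(s,p)$ stands for $\nabla u$ and $\sigma=(m,j)$ stands for the density and its flux. The system says that $\nabla\cdot\sigma=0$ and that $z$ belongs to
\[
K_{y}=\{z:\Theta(y,z)=0\},\qquad\Theta(y,z)=|s-H(y,p,m)|+|j+mH_{p}(y,p,m)|.
\]
We call a vector $(\xi,\sigma)$ \emph{null} if $\xi\cdot\sigma=0.$ The next lemma adapts the standard argument of \cite{kirchheim}, \cite{DS}.

\begin{lemma}\label{baireLemma}
Let $\Omega\subset Q$ be open and nonempty. Let $\mathcal{U}\subset\Omega\times\{z:m>0\}$ be bounded and open, with fibers $U_{y},$ and let $\Theta$ be continuous on its closure. Suppose that each point of $U_{y}$ lies in the relative interior of a segment or a triangle whose vertices are in $K_{y},$ whose edges are null, and whose relative interior is contained in $U_{y}.$

Let $\bar{u}$ and $\bar{\sigma}=(\bar{m},\bar{j})$ be in $C^{1}(\bar{Q}),$ satisfy \eqref{BC}, and satisfy $\nabla\cdot\bar{\sigma}=0.$ Suppose that $\bar{z}=(\nabla\bar{u},\bar{\sigma})$ lies in $U_{y}$ on $\Omega$ and in $K_{y}$ on $Q\setminus\Omega.$ Then every weak $L^{2}$ neighborhood of $\bar{z}$ contains uncountably many Lipschitz solutions. They satisfy $m(T)=\bar{m}(T),$ they agree with $\bar{z}$ outside $\Omega,$ and $(y,z(y))\in\overline{\mathcal{U}}$ almost everywhere in $\Omega.$
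\end{lemma}

\begin{proof}
Let $X_{0}$ consist of the fields $z=\bar{z}+(\nabla\phi,J),$ with $\phi,J\in C_{c}^{\infty}(\Omega)$ and $\nabla\cdot J=0,$ such that $z(y)\in U_{y}$ on $\Omega.$ Its weak closure $X$ in $L^{2}(Q)$ is a compact metric space. Each element of $X$ has the form $(\nabla u,\sigma),$ with $u$ Lipschitz and $\sigma$ bounded and divergence free. The traces of $u$ and $m$ at $t=0$ and $t=T$ are those of $\bar{u}$ and $\bar{m}.$

Let $z\in X_{0}$ and $y_{0}\in\Omega.$ Write $z(y_{0})=\sum\lambda_{i}z_{i}$ in terms of the vertices in the hypothesis, with $\lambda_{1}$ largest. Choose $i$ to maximize $\lambda_{i}|z_{i}-z_{1}|,$ and let $\zeta=\frac12\lambda_{i}(z_{i}-z_{1}).$ This is a nonzero null vector with
\[
z(y_{0})+[-1,1]\zeta\subset U_{y_{0}},\qquad|z(y_{0})-z_{1}|\leq4|\zeta|.
\]
Write $\zeta=(\xi',\sigma'),$ and choose a unit vector $n\perp\sigma'$ with $\xi'\in\R n.$ Let $\psi=k^{-1}\chi\sin(kn\cdot y),$ where $0\leq\chi\leq1$ is a cutoff for a ball centered at $y_{0}.$ Put
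\[
\phi=(\xi'\cdot n)\psi,\qquad J=(n\cdot\nabla\psi)\sigma'-(\sigma'\cdot\nabla\psi)n.
\]
Then $\nabla\cdot J=0$ and $(\nabla\phi,J)=\chi\cos(kn\cdot y)\zeta+O(1/k).$ Since $\mathcal{U}$ is open and $z$ is continuous, $z+(\nabla\phi,J)\in X_{0}$ for all sufficiently small balls and then all large $k.$ In particular, $X$ has no isolated points.

On the open set $O=\{y\in\Omega:\Theta(y,z(y))>\varepsilon\},$ uniform continuity of $\Theta$ gives a lower bound on $|\zeta|$ depending only on $\varepsilon.$ By Vitali's theorem, finitely many disjoint balls as above cover half of $O.$ We obtain $z_{k}\in X_{0}$ with
\begin{equation}\label{gain}
z_{k}\rightharpoonup z,\qquad\liminf\|z_{k}-z\|_{L^{2}}^{2}\geq c(\varepsilon)|O|,\qquad c(\varepsilon)>0.
\end{equation}

The identity map from $X$ to $L^{2}$ with its norm topology is a pointwise limit of continuous maps, namely mollifications. Its points of continuity therefore form a dense $G_{\delta}$ set, which meets every nonempty open subset of $X$ in uncountably many points. Such a point $z$ is a strong limit of elements of $X_{0}.$ If $\Theta(y,z)>\varepsilon$ on a set of positive measure, we could apply \eqref{gain} to these elements and find a sequence converging to $z$ weakly but not strongly. Hence $z(y)\in K_{y}$ almost everywhere.
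\end{proof}

\subsection{Extension to problems with aggregation}

Our next hypothesis describes agents who are rewarded for being in a dense crowd.

\medskip
\noindent{\bf(H4)} The functions $H$ and $H_{p}$ are continuous on $\bar{Q}\times\R^{d}\times[0,\infty),$ $H$ is convex and superlinear in $p,$ and $L$ is $C^{1}$ for $m>0.$ As $m\to\infty,$ uniformly for $y\in\bar{Q}$ and bounded $v,$ we have $L\to-\infty,$ $L_{v}=O(m),$ and eventually $L_{m}<0.$
\medskip

An example is $H=\frac12(1+m)^{-a}|p|^{2}+m^{b}-V(y),$ with $a\leq1,$ $b>\max\{a,0\},$ and $V\in C^{1}.$

\begin{theorem}\label{aggregationTheorem}
Let $A=0,$ assume {\bf(H4)}, and let $G\in C^{1}(\T\times(0,\infty)).$ Let $\bar{m}$ be any smooth positive function on $\bar{Q}$ with $\bar{m}(0)=m_{0}$ and with unit mass at every time. Then there are Lipschitz solutions $(u_{n},m_{n})$ of \eqref{uEq}, \eqref{mEq}, \eqref{BC} such that $m_{n}(T)=\bar{m}(T)$ and $m_{n}\to\bar{m}$ weakly-$*$ in $L^{\infty}(Q).$ In particular, for every smooth positive $m_{0}$ and every $T>0$ there are uncountably many solutions.
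\end{theorem}

\begin{proof}
Choose a smooth $\bar{j}$ with $\bar{m}_{t}+\dv\bar{j}=0,$ and let
\[
\bar{u}=G(x,\bar{m}(T,x))-N(T-t),
\]
with $N$ to be chosen. Fix $R>\max|\bar{j}/\bar{m}|.$ Fix $\mu_{0}>0$ such that $L_{m}<0$ for $|v|\leq R$ and $m\geq\mu_{0}.$

We will decompose states into a dense crowd and a vacuum. Consider $(y,z)$ with $m>0$ and $|v|<R,$ where $v=j/m,$ for which the equation
\begin{equation}\label{crowd}
s+v\cdot p=-L(y,v,\mu)
\end{equation}
has a solution $\mu>\max\{m,\mu_{0}\}.$ This solution is unique and depends continuously on $(y,z).$ Define
\begin{gather*}
p_{1}=-L_{v}(y,v,\mu),\qquad\xi_{1}=(H(y,p_{1},\mu),p_{1}),\qquad z_{1}=(\xi_{1},\mu,\mu v),\\
\theta=\frac{m}{\mu},\qquad\xi_{0}=(s_{0},p_{0})=\xi+\frac{\theta}{1-\theta}(\xi-\xi_{1}).
\end{gather*}
Then $z=\theta z_{1}+(1-\theta)(\xi_{0},0).$ By Legendre duality, $z_{1}\in K_{y}$ and $\xi_{1}$ lies in the hyperplane \eqref{crowd}. Hence so does $\xi_{0}.$

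Let $\mathcal{U}$ be the set of these $(y,z),$ with $y\in Q,$ for which $s_{0}>H(y,p_{0},0)$ and $\mu<R'.$ It is open. It is also bounded, because $H(y,p_{0},0)+v\cdot p_{0}<-L(y,v,\mu)$ and $H$ is superlinear; the superlinearity is uniform in $y$ by convexity and Dini's theorem.

For $z\in U_{y},$ take a line through $\xi_{0}$ in the hyperplane \eqref{crowd}. It meets the convex set $\{s>H(y,p,0)\}$ in a bounded open interval, with endpoints $\xi_{\pm}.$ The triangle with vertices $z_{1},$ $(\xi_{+},0),$ and $(\xi_{-},0)$ contains $z$ in its relative interior, and its vertices lie in $K_{y}.$ Along its edges the increment of $\sigma$ is parallel to $(1,v)$ and the increment of $\xi$ is orthogonal to $(1,v),$ so the edges are null. All its interior points have the same $v$ and $\mu,$ and have $\xi_{0}$ between $\xi_{-}$ and $\xi_{+}.$ They therefore lie in $U_{y}.$

For $\bar{z}$ we have $s=N,$ while $p,$ $m,$ and $v$ do not depend on $N.$ For large $N,$ equation \eqref{crowd} is solvable, and $\mu\to\infty$ uniformly as $N\to\infty.$ We have $|\xi-\xi_{1}|\leq(1+R)|p-p_{1}|=O(\mu)$ and $\theta=O(1/\mu).$ Thus $\xi_{0}-\xi$ stays bounded, and $s_{0}>H(y,p_{0},0)$ for large $N.$ Fix such an $N,$ and then take $R'$ larger than all values of $\mu$ on $\bar{z}.$ Lemma \ref{baireLemma} applies with $\Omega=Q.$
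\end{proof}

\begin{remark}
Together, Theorems \ref{existenceTheorem} and \ref{aggregationTheorem} give solutions of the first-order game with $H=\frac12|p|^{2}-f(m)$ for every nonconstant polynomial $f,$ every horizon, and all smooth data $m_{0}>0$ and $u_{T}.$
\end{remark}

\subsection{Extension to strong congestion}

We turn to the congestion model of \cite{lions}, \cite{AP},
\begin{equation}\label{congestion}
H=\frac{|p|^{2}}{2m^{\gamma}}-V(t,x),\qquad G=u_{T}(x).
\end{equation}
Here the cost $L=\frac12m^{\gamma}|v|^{2}+V$ increases with the density, so the mechanism is different. The solutions will be built from thin, dense jams which slow down the whole population.

\begin{theorem}\label{congestionTheorem}
Let $A=0$ and $T>0,$ and let $V,$ $u_{T},$ and $m_{0}>0$ be smooth. Consider Lipschitz solutions of \eqref{uEq}, \eqref{mEq}, \eqref{BC}, \eqref{congestion} whose density is bounded away from zero.
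\begin{enumerate}
\item[(a)] If $0<\gamma\leq2,$ there is at most one.
\item[(b)] If $\gamma>2,$ there is at least one. There are uncountably many unless both $V$ and $u_{T}$ are independent of $x.$
\end{enumerate}
\end{theorem}

Part (a) is the uniqueness argument of Lions, which we include for comparison. After replacing $s$ by $s+V(y),$ the set $K_{y}$ becomes the fixed manifold $K$ parametrized by
\[
Z(m,j)=\left(\tfrac12m^{\gamma-2}|j|^{2},\ -m^{\gamma-1}j,\ m,\ j\right),\qquad m>0,\quad j\in\R^{d}.
\]
Let $\langle z,z'\rangle=\xi\cdot\sigma'+\xi'\cdot\sigma.$ By a \emph{regular pair} we mean $(z_{1},z_{2})\in K\times K$ such that $\zeta=z_{1}-z_{2}$ is null, and such that the map
\[
\Psi(z_{1},z_{2},\theta)=\left(\theta z_{1}+(1-\theta)z_{2},\ \langle\zeta,\zeta\rangle\right),
\]
from $K\times K\times(0,1)$ to $\R^{2d+3},$ has invertible differential at this pair for every $\theta.$

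A vector in the kernel of the differential satisfies $\theta\dot{z}_{1}+(1-\theta)\dot{z}_{2}+\dot{\theta}\zeta=0$ and $\langle\zeta,\dot{z}_{1}-\dot{z}_{2}\rangle=0.$ Pairing the first equation with $\zeta$ shows that $\langle\zeta,\dot{z}_{1}\rangle=\langle\zeta,\dot{z}_{2}\rangle=0.$ Invertibility therefore means that the system
\begin{equation}\label{regular}
t_{1}+t_{2}+c\zeta=0,\qquad t_{i}\in T_{z_{i}}K,\qquad\langle\zeta,t_{i}\rangle=0
\end{equation}
has only the zero solution $(t_{1},t_{2},c).$ This condition does not involve $\theta.$ It follows that regularity is an open condition among pairs with null difference.

\begin{lemma}\label{jamLemma}
Let $\gamma>2.$ For all small $\tau>0$ there is $\kappa=\kappa(\tau),$ with $\kappa\to\frac12$ as $\tau\to0,$ such that $(Z(M,J),Z(\tau M,\kappa J))$ is a regular pair for all $M>0$ and $J\neq0.$
\end{lemma}

\begin{proof}
For $M,\lambda>0,$ the linear map
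\[
(s,p,m,j)\mapsto(M^{\gamma-2}\lambda^{2}s,\ M^{\gamma-1}\lambda p,\ Mm,\ \lambda j)
\]
preserves $K$ and multiplies $\langle\cdot,\cdot\rangle$ by a constant. So we may assume $M=|J|=1.$ The difference $\zeta$ is null if
\[
\tfrac12(1-\tau^{\gamma-2}\kappa^{2})(1-\tau)=(1-\tau^{\gamma-1}\kappa)(1-\kappa).
\]
At $\tau=0$ this equation has the simple root $\kappa=\frac12,$ which persists for small $\tau.$

We now check \eqref{regular}. The components of $(\dot{p},\dot{j})$ orthogonal to $J$ have the form $(-j_{1}^{\perp},j_{1}^{\perp})$ for $t_{1}$ and $(-\tau^{\gamma-1}j_{2}^{\perp},j_{2}^{\perp})$ for $t_{2},$ while $\zeta$ has no such components. Since $\tau\neq1,$ they must vanish. We may thus take $d=1$ and $J=1.$ The tangent vectors at $(s,p,m,j)\in K$ with $j\neq0$ are
\[
\left(s((\gamma-2)a+2b),\ p((\gamma-1)a+b),\ ma,\ jb\right),\qquad a,b\in\R.
\]
As $\tau\to0$ we have $\zeta\to\zeta^{0}=(\frac12,-1,1,\frac12).$ In each of the equations $\langle\zeta,t_{i}\rangle=0,$ the coefficient of $b$ tends to $-\frac12.$ So $t_{i}$ is a multiple of the solution $\hat{t}_{i}$ with $a=1.$ Solving for $b,$ we find
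\begin{gather*}
\hat{t}_{1}\to t^{0}=\left(\tfrac{\gamma-2}{2},\ 1-\gamma,\ 1,\ 0\right),\\
\hat{t}_{2}=\left(\omega,\ 0,\ \tau,\ \omega+\tfrac{\tau}{2}\right)+o(\tau+\tau^{\gamma-2}),
\qquad\omega=\tfrac{\gamma-2}{8}\tau^{\gamma-2}.
\end{gather*}
The linear form $p+(\gamma-1)m-2(\gamma-2)j$ vanishes on the independent vectors $\zeta^{0}$ and $t^{0}.$ Its value on $\hat{t}_{2}$ is
\[
\tau-\tfrac14(\gamma-2)^{2}\tau^{\gamma-2}+o(\tau+\tau^{\gamma-2}).
\]
If $\gamma\neq3,$ one of the two terms dominates, and if $\gamma=3$ they add up to $\frac34\tau.$ In either case the bounded vector $\hat{t}_{2}/(\tau+\tau^{\gamma-2})$ stays away from the span of $\zeta^{0}$ and $t^{0}.$ Hence $\hat{t}_{1},$ $\hat{t}_{2},$ and $\zeta$ are independent for small $\tau.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{congestionTheorem}]
For (a), take two solutions $z_{i}=(\nabla u_{i},m_{i},j_{i}).$ Put $w_{i}=m_{i}^{\gamma/2-1}j_{i}$ and $m_{1}/m_{2}=e^{2\lambda}.$ Testing \eqref{FP} with $u_{1}-u_{2}$ gives $\int_{Q}(\xi_{1}-\xi_{2})\cdot(\sigma_{1}-\sigma_{2})=0,$ that is,
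\[
\int_{Q}\sqrt{m_{1}m_{2}}\left[(|w_{1}|^{2}+|w_{2}|^{2})\cosh\lambda-2w_{1}\cdot w_{2}\cosh((\gamma-1)\lambda)\right]=0.
\]
Since $|\gamma-1|\leq1,$ the integrand is nonnegative, and so it vanishes. This forces $w_{1}=w_{2}.$ If $\gamma<2,$ it also forces $m_{1}=m_{2}$ wherever $w_{1}\neq0.$ In all cases $j_{1}=j_{2}$ and $\partial_{t}u_{1}=\partial_{t}u_{2},$ so the solutions coincide by \eqref{FP} and \eqref{BC}.

For (b), let $U$ be the union of the open segments joining regular pairs with $1/R<m_{i}<R$ and $|j_{i}|<R.$ This set is bounded, and it is open by the inverse function theorem for $\Psi.$ On its closure, $m\geq1/R.$ After undoing the shift by $V,$ it satisfies the geometric hypothesis of Lemma \ref{baireLemma}. It remains to construct $\bar{z}.$

Write $[c]=\theta+(1-\theta)c.$ The points of the segments in Lemma \ref{jamLemma} are
\[
(s,p,m,j)=\left(\tfrac12M^{\gamma-2}|J|^{2}[\tau^{\gamma-2}\kappa^{2}],\ -M^{\gamma-1}[\tau^{\gamma-1}\kappa]J,\ M[\tau],\ [\kappa]J\right).
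\]
Let $I=[\frac12\min m_{0},2\max m_{0}]$ and let $\beta>0.$ For $m\in I$ we seek $(\theta,M)$ with
\begin{equation}\label{parameters}
M[\tau]=m,\qquad\frac{[\tau^{\gamma-2}\kappa^{2}]}{M^{\gamma}[\tau^{\gamma-1}\kappa]^{2}}=\beta,
\end{equation}
and we then put $\Phi(m)=[\kappa]/(M^{\gamma-1}[\tau^{\gamma-1}\kappa]).$ By the choice of $J,$ every point
\begin{equation}\label{effective}
\left(\tfrac{\beta}{2}|p|^{2},\ p,\ m,\ -\Phi(m)p\right),\qquad p\neq0,\quad m\in I,
\end{equation}
then lies on one of these segments. At $\tau=0$ the equations \eqref{parameters} are $\theta M=m$ and $\theta M^{\gamma}=1/\beta.$ They have the nondegenerate solution
\[
M=(\beta m)^{-1/(\gamma-1)},\qquad\theta=\frac{m}{M},\qquad\text{with}\quad\Phi(m)=\frac{\beta}{2}(M+m).
\]
For small $\beta$ we have $\theta\in(0,1).$ Also $\Phi=O(\beta^{(\gamma-2)/(\gamma-1)})$ in $C^{2}(I),$ which tends to zero with $\beta$ because $\gamma>2.$ The equations depend smoothly on the numbers $\tau,$ $\tau^{\gamma-2}\kappa^{2},$ and $\tau^{\gamma-1}\kappa.$ So for fixed $\beta$ the solution persists for small $\tau>0,$ and it converges in $C^{2}(I)$ as $\tau\to0.$ We can therefore make both $\beta$ and $\|\Phi\|_{C^{2}(I)}$ as small as we wish.

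We now solve, one after the other,
\begin{align*}
-\bar{u}_{t}+\tfrac{\beta}{2}|D\bar{u}|^{2}&=V,&\bar{u}(T)&=u_{T},\\
\bar{m}_{t}-\dv(\Phi(\bar{m})D\bar{u})&=0,&\bar{m}(0)&=m_{0}.
\end{align*}
The characteristics of the first equation are $\dot{x}=-\beta p,$ $\dot{p}=-DV.$ For small $\beta$ they do not cross on $[0,T],$ and $\bar{u}$ is smooth, with $C^{3}$ bounds independent of $\beta.$ The characteristics of the second are $\dot{x}=-\Phi'(m)D\bar{u},$ $\dot{m}=\Phi(m)\Delta\bar{u}.$ This vector field is small in $C^{1},$ so there is a solution $\bar{m}\in C^{1}(\bar{Q})$ with values in $I.$

Let $\bar{j}=-\Phi(\bar{m})D\bar{u}$ and $\Omega=\{y\in Q:D\bar{u}\neq0\}.$ On $\Omega$ the shifted field $\bar{z}$ has the form \eqref{effective} with $p$ bounded, so it lies in $U$ if $R$ is large. Outside $\Omega$ it equals $Z(\bar{m},0)\in K.$ If $\Omega$ is nonempty, Lemma \ref{baireLemma} gives uncountably many solutions. If $\Omega$ is empty, then $V$ and $u_{T}$ are independent of $x,$ and $(\bar{u},\bar{m})$ is itself a solution.
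\end{proof}

\subsection{Concluding remarks}

As in the monotone theory, the costs in our equilibria are defined only almost everywhere. Optimality is accordingly measured against deviations which have a density, as in \eqref{verification}. We do not claim that the solutions are continuous in $m,$ or that they are limits of games with vanishing noise. Theorems \ref{uniquenessTheorem}, \ref{aggregationTheorem}, and \ref{congestionTheorem} show that without monotonicity some further selection principle is needed, however short the horizon.

Two existence questions are left open. Theorem \ref{existenceTheorem} uses separability in the correction step, and our non-separable results cover two classes of Hamiltonians rather than all of them. We also do not treat a variable diffusion matrix which degenerates on only part of the torus, where the construction would have to be combined with a compactness argument.

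\end{document}
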